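\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trans}{\operatorname{trans}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Degenerate reducibles and $SU(2)$-abelian surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $SU(2)$-abelian rational homology sphere is an instanton L-space if the twisted cohomology of each reducible representation has complex dimension at most one. This confirms the instanton form of a conjecture of Zhang for manifolds of Heegaard genus two. It also removes the nondegeneracy hypothesis from Baldwin and Sivek's theorem on $SU(2)$-abelian surgeries for all knots of tunnel number one, unknotting number one, or genus at most seven. In a second direction, we use the Milnor--Wood inequality to bound the limit slopes of small $SU(2)$-averse knots, and we deduce Sivek and Zentner's conjecture for small knots with thin knot Floer homology. Both conjectures remain open in general.
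\end{abstract}

\maketitle

\section{Introduction}

Gauge theory is the main source of non-abelian homomorphisms from $3$-manifold groups to $SU(2)$. It is therefore natural to ask what can be said about the manifolds for which no such homomorphism exists.

\begin{definition}
A closed $3$-manifold $Y$ is \emph{$SU(2)$-abelian} if every element of $R(Y)=\Hom(\pi_1(Y),SU(2))$ has abelian image. A nontrivial knot in $S^3$ is \emph{$SU(2)$-averse} if infinitely many of its Dehn surgeries are $SU(2)$-abelian.
\end{definition}

Kronheimer and Mrowka \cite{km-su2} showed that no surgery of slope $|r|\leq 2$ on a nontrivial knot is $SU(2)$-abelian. Baldwin and Sivek extended this to all slopes, subject to a condition on the Alexander polynomial.

\begin{theorem}[{\cite[Theorem~1.5]{bs}}]\label{thm:bs}
Let $K\subset S^3$ be a nontrivial knot and let $r=\frac mn>0$. Assume that $\Delta_K(\zeta^2)\neq0$ whenever $\zeta^m=1$. If $S^3_r(K)$ is $SU(2)$-abelian, then $K$ is fibered and strongly quasipositive, and $r\geq 2g(K)-1$.
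\end{theorem}

Their work leaves two basic problems open. The first is whether the condition on $\Delta_K$ is needed. It would not be if the following instanton version of a conjecture of Zhang \cite{zhang} were true; instanton L-spaces are recalled in \S\ref{ssec:intro-l}.

\begin{conjecture}\label{conj:zhang}
Every $SU(2)$-abelian rational homology sphere is an instanton L-space.
\end{conjecture}

The second is due to Sivek and Zentner \cite{sz}.

\begin{conjecture}\label{conj:sz}
Every $SU(2)$-averse knot is a torus knot.
\end{conjecture}

We do not settle either conjecture, and the results of this paper are more modest than Theorem~\ref{thm:bs}. We prove each conjecture in cases to which the existing methods do not apply.

Let $V$ be a Seifert matrix for $K$. For $\omega\in\C^*$, let $\eta_K(\omega)$ be the nullity of $\omega V-V^T$. Theorem~\ref{thm:bs} requires certain of these nullities to vanish. We show that they may equal one, and that many of them need not be considered at all.

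\begin{theorem}\label{thm:surgery}
Let $K\subset S^3$ be a nontrivial knot, and let $r=\frac mn>0$ be in lowest terms. If $S^3_r(K)$ is $SU(2)$-abelian, then at least one of the following holds.
\begin{enumerate}
\item $K$ is fibered and strongly quasipositive, and $r\geq 2g(K)-1$.
\item There is a divisor $d$ of $m/\gcd(2,m)$, not of the form $\ell^k$, $2\ell^k$ or $3\cdot 2^k$ with $\ell$ prime and $k\geq0$, such that $\eta_K(e^{2\pi i/d})\geq2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:unconditional}
Theorem~\ref{thm:bs} holds for every slope $r>0$, with no condition on $\Delta_K$, if $K$ has tunnel number one, unknotting number one, or genus at most seven.
\end{corollary}

We turn to Conjecture~\ref{conj:sz}. The $SU(2)$-abelian slopes of an $SU(2)$-averse knot converge to a rational number called its \emph{limit slope} \cite{sz}. Such a knot is fibered, and its limit slope $r$ satisfies $|r|>2g(K)-1$ \cite[Theorem~1.10]{bs}. We prove a bound in the opposite direction. Recall that a knot is \emph{small} if its exterior contains no closed essential surface.

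\begin{theorem}\label{thm:averse}
Let $K$ be a small $SU(2)$-averse knot with limit slope $r$, and assume that $K$ is not a torus knot. If $0<x<\frac12$ and $e^{2\pi ix}$ is a simple root of $\Delta_K$, then $|r|x$ is an integer, and
\[ |r|x\leq 2g(K)-2. \]
In particular, if $\Delta_K$ has a simple root on the unit circle, then $|r|\leq 12g(K)-12$.
\end{theorem}

The knot $T_{2,2g+1}$ has limit slope $4g+2$ and a simple root at $x=\frac{2g-1}{4g+2}$. It therefore violates the inequality by exactly one. So Theorem~\ref{thm:averse} can separate a torus knot from other knots with the same Alexander polynomial.

\begin{corollary}\label{cor:thin}
A small $SU(2)$-averse knot with the Alexander polynomial of $T_{2,2g+1}$ is $T_{2,2g+1}$ or its mirror. Consequently, Conjecture~\ref{conj:sz} holds for small knots with thin knot Floer homology.
\end{corollary}

\subsection{Instanton L-spaces}\label{ssec:intro-l}

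The framed instanton homology of a rational homology sphere $Y$ satisfies $\dim I^\#(Y;\C)\geq|H_1(Y;\Z)|$ \cite{scaduto}. When equality holds, $Y$ is called an \emph{instanton L-space}.

Every abelian representation is conjugate to $\psi\oplus\bar\psi$ for a character $\psi:\pi_1(Y)\to U(1)$. It is nondegenerate when the twisted cohomology $H^1(Y;\C_{\psi^2})$ vanishes. Baldwin and Sivek \cite[\S4]{bs-stein} proved Conjecture~\ref{conj:zhang} when all of these groups vanish. Our main Floer-theoretic result allows them to be nonzero.

\begin{theorem}\label{thm:main}
Let $Y$ be an $SU(2)$-abelian rational homology sphere, and suppose that
\[ \dim_\C H^1(Y;\C_{\psi^2})\leq1 \]
for every character $\psi:\pi_1(Y)\to U(1)$. Then $I^\#(Y;\Z)$ is free abelian of rank $|H_1(Y;\Z)|$. In particular, $Y$ is an instanton L-space.
\end{theorem}

\begin{corollary}\label{cor:genus-two}
Conjecture~\ref{conj:zhang} holds when $\pi_1(Y)$ is generated by two elements. In particular, it holds for manifolds of Heegaard genus at most two.
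\end{corollary}

\subsection{On the proofs}

Near a reducible connection as in Theorem~\ref{thm:main}, the Chern--Simons functional reduces to a circle-invariant function on $\C$. The absence of irreducibles forces this function to be monotone in the radius. We push it further in the same direction by a holonomy perturbation. This makes the reducible nondegenerate and creates no new critical points. The reduction is the classical one of Gromoll and Meyer \cite{gm}, and the circle-invariant local model is familiar from Herald's work \cite{herald} on bifurcations of flat connections.

The argument does not extend to higher dimensions. On $\C^2$, the invariant function $-|z|^4-|w|^4+4|z|^2|w|^2$ has an isolated critical point whose local homology has rank three. Some global input would be needed to exclude this.

Theorem~\ref{thm:averse} uses the translation numbers of $SL(2,\R)$ representations, in the manner of Culler and Dunfield \cite{cd}; see also Dunfield and Rasmussen \cite{dr}. A simple root of $\Delta_K$ on the unit circle is the common endpoint of an arc of $SU(2)$ characters and an arc of $SL(2,\R)$ characters. For an $SU(2)$-averse knot, the peripheral holonomy along the first arc satisfies a linear relation. Both arcs lie on one algebraic curve, so the second satisfies the same relation. This determines the possible Euler numbers of the fiber surface at the far end of the second arc. If that Euler number is maximal, then the monodromy is periodic.

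\subsection{Organization}

Section~\ref{sec:background} collects background. We prove Theorem~\ref{thm:main} in \S\ref{sec:perturb} and apply it to Dehn surgeries in \S\ref{sec:surgery}. Theorem~\ref{thm:averse} is proved in \S\ref{sec:averse}, which is independent of the two preceding sections.

\section{Background}\label{sec:background}

\subsection{Conventions}

All manifolds are compact, connected and oriented. We write $M_K$ for the exterior of a knot $K$, and $\mu$ and $\lambda$ for its meridian and longitude. If $F$ is a Seifert surface of genus $g$, we choose generators $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(F)$ with $\lambda=\prod_i[a_i,b_i]$. These generators lie in the commutator subgroup of $\pi_1(M_K)$.

Let $k$ be a field and $\omega\in k\smallsetminus\{0,1\}$, and let $\mu$ act on $k$ by $\omega$. The matrix $tV-V^T$ presents the Alexander module, so
\begin{equation}\label{eq:nullity}
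\dim_k H^1(M_K;k_\omega)=\operatorname{nullity}_k(\omega V-V^T).
\end{equation}

\subsection{Framed instanton homology}\label{ssec:framed}

The group $I^\#(Y;\Z)$ is the Floer homology of the Chern--Simons functional on $Y\#T^3$. The bundle is trivial on $Y$ and admissible on $T^3$, and the critical set is identified with $R(Y)$; see \cite{km-yaft,scaduto} and \cite[\S4]{bs-stein}.

Given loops $\gamma_1,\dots,\gamma_k$ in $Y$ with a common basepoint and a smooth conjugation-invariant function $h:SU(2)^k\to\R$, one obtains a \emph{holonomy perturbation} $f$. Its value on a connection is $h$ of the holonomies, averaged over a disk of parallel copies of the loops. We use the following standard properties \cite{km-yaft,donaldson}.

\begin{enumerate}
\item For small $\epsilon$, every critical point of $\CS+\epsilon f$ on $Y$ is close to a flat connection, modulo gauge.
\item Suppose that $f$ is supported away from the connected sum region. Each critical orbit $[A]$ of $\CS+f$ on $Y$ gives a critical manifold $SU(2)/\operatorname{Stab}(A)$ for $I^\#(Y)$, and every critical point arises in this way. This manifold is Morse--Bott if the Hessian at $A$ is nondegenerate on a slice for the gauge action.
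\item After a further small perturbation, a Morse--Bott point contributes one generator to the Floer complex, and a Morse--Bott $2$-sphere contributes two.
\end{enumerate}

Property (2) is the usual Mayer--Vietoris computation: the flat connection on $T^3$ is irreducible and nondegenerate, and $f$ does not affect the gluing region.

Let $Y$ be a rational homology sphere. A character $\psi$ with $\psi^2=1$ gives a point of $R(Y)$, which is nondegenerate because $b_1(Y)=0$. Any other character gives a $2$-sphere, shared with $\bar\psi$. The corresponding flat connection $A$ has stabilizer $U(1)$, and the kernel of its Hessian is
\[ H=H^1(Y;\operatorname{ad}A)=H^1(Y;\C_{\psi^2}). \]
The stabilizer acts on $H$ with weight two.

\subsection{The local model}

We identify $H$ with the space of harmonic forms.

\begin{lemma}\label{lem:kuranishi}
Let $A$ be as above, and let $f$ be a holonomy perturbation. There are a ball $D\subset H$ about the origin, a neighborhood $U$ of $[A]$, and a smooth family of $U(1)$-invariant functions $\Phi_\epsilon:D\to\R$, defined for small $\epsilon$, with the following properties.
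\begin{enumerate}
\item Critical orbits of $\CS+\epsilon f$ in $U$ correspond to $U(1)$-orbits of critical points of $\Phi_\epsilon$. The correspondence preserves stabilizers and kernels of Hessians.
\item We have $\partial_\epsilon\Phi_\epsilon(v)|_{\epsilon=0}=f(A+v+w(v))$, where $w(v)=O(|v|^2)$.
\end{enumerate}
The ball $D$ may be taken arbitrarily small.
\end{lemma}

\begin{proof}
Write the Coulomb slice at $A$ as $H\oplus H^\perp$. The Hessian of $\CS$ is invertible on $H^\perp$. By the implicit function theorem, for small $v\in H$ and small $\epsilon$ there is a unique small $w_\epsilon(v)\in H^\perp$ such that the gradient of $\CS+\epsilon f$ at $A+v+w_\epsilon(v)$ has no $H^\perp$ component. Uniqueness makes $w_\epsilon$ equivariant, and $w=w_0$ vanishes to second order. Set
\[ \Phi_\epsilon(v)=(\CS+\epsilon f)(A+v+w_\epsilon(v)). \]
Then (1) is the usual Lyapunov--Schmidt reduction. For (2), note that the term involving $\partial_\epsilon w_\epsilon$ vanishes, because the gradient is orthogonal to $H^\perp$.
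\end{proof}

\section{Perturbing degenerate reducibles}\label{sec:perturb}

Throughout this section, $Y$ satisfies the hypotheses of Theorem~\ref{thm:main}. It has finitely many flat connections up to gauge. Let $A_1,\dots,A_p$ be the degenerate ones, and let $H_j\cong\C$ be the kernel of the Hessian at $A_j$. We first construct a perturbation whose Hessian on each $H_j$ has a prescribed sign.

\begin{lemma}\label{lem:perturbation}
Given signs $\sigma_1,\dots,\sigma_p$, there is a holonomy perturbation $f$ and there are constants $c_j>0$ such that
\[ f(A_j+v+O(|v|^2))=\sigma_jc_j|v|^2+O(|v|^3) \]
for $v\in H_j$.
\end{lemma}

\begin{proof}
Choose loops $\gamma_1,\dots,\gamma_k$ which generate $\pi_1(Y)$. The holonomies of $A_1,\dots,A_p$ lie in distinct conjugation orbits in $SU(2)^k$. So there is a smooth invariant function $\kappa$ which equals $\sigma_j$ near the $j$th orbit. Let $f$ be the perturbation defined by
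\[ h(g_1,\dots,g_k)=\kappa(g_1,\dots,g_k)\sum_{s<t}\big\|[g_s,g_t]-1\big\|^2. \]

Let $A_j$ have holonomy $\psi\oplus\bar\psi$, and put $\chi=\psi^2\neq1$. Represent $v\in H_j$ by a cocycle $z:\pi_1(Y)\to\C_\chi$. The derivative of the commutator $[g_s,g_t]$ in the direction $v$ is the off-diagonal matrix with entry
\[ z([\gamma_s,\gamma_t])=(1-\chi(\gamma_t))\,z(\gamma_s)-(1-\chi(\gamma_s))\,z(\gamma_t). \]
This depends only on $v$, and it is the same for each parallel copy of the loops. The quadratic term of $f$ is therefore a positive multiple of
\[ \sigma_j\sum_{s<t}|z([\gamma_s,\gamma_t])|^2. \]

Suppose that this sum is zero. Choose $t$ with $\chi(\gamma_t)\neq1$, and set $u=z(\gamma_t)/(1-\chi(\gamma_t))$. Then $z(\gamma_s)=(1-\chi(\gamma_s))u$ for every $s$. Hence $z$ is a coboundary and $v=0$. So the sum is a positive definite Hermitian form on $H_j\cong\C$, as required.
\end{proof}

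\begin{proposition}\label{prop:no-new}
There is a holonomy perturbation $f$ such that, for all small $\epsilon>0$, the critical orbits of $\CS+\epsilon f$ on $Y$ are nondegenerate and are in bijection with the flat ones. The bijection preserves stabilizers.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:kuranishi} at $A_j$. A smooth $U(1)$-invariant function on a disk in $\C$ is a smooth function of $s=|v|^2$. We may thus write $\Phi_\epsilon(v)=G_\epsilon(s)$ for $0\leq s\leq s_0$. The function $G_0$ does not depend on $f$.

A zero of $G_0'$ at some $s>0$ would give a flat connection with stabilizer $\{\pm1\}$. Such a connection is irreducible, and $Y$ is $SU(2)$-abelian. Hence $G_0'$ has a constant sign $\sigma_j$ on $(0,s_0]$.

Let $f$ be given by Lemma~\ref{lem:perturbation} for these signs. By Lemma~\ref{lem:kuranishi}(2),
\[ \partial_\epsilon G'_\epsilon(0)\big|_{\epsilon=0}=\sigma_jc_j. \]
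After shrinking $s_0$, we therefore have $\sigma_j\,\partial_\epsilon G_\epsilon'(s)\geq c_j/2$ for all $s\in[0,s_0]$ and all small $\epsilon$. Integrating in $\epsilon$ gives
\[ \sigma_jG'_\epsilon(s)\geq\sigma_jG_0'(s)+\tfrac12c_j\epsilon>0 \qquad (0\leq s\leq s_0) \]
for small $\epsilon>0$. So $v=0$ is the only critical point of $\Phi_\epsilon$. It is nondegenerate, and its stabilizer is $U(1)$.

Near each nondegenerate flat connection, the equivariant implicit function theorem gives a unique critical orbit. That orbit is nondegenerate and has the same stabilizer as the flat one. By property (1) of \S\ref{ssec:framed}, there are no other critical points when $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the perturbation of Proposition~\ref{prop:no-new}. By property (2) of \S\ref{ssec:framed}, the critical set for $I^\#(Y)$ is Morse--Bott. It has one point for each character $\psi$ with $\psi^2=1$, and one $2$-sphere for each pair $\{\psi,\bar\psi\}$ with $\psi^2\neq1$. By property (3), the Floer complex can be chosen to have exactly $|H_1(Y;\Z)|$ generators. Its homology has rank at least $|H_1(Y;\Z)|$, so its differential is zero.
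\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus-two}]
Suppose that $\pi_1(Y)$ has two generators, and let $\chi$ be a nontrivial character. A cocycle in $\C_\chi$ is determined by its values on the generators, so the cocycles form a space of dimension at most two. The coboundaries form a space of dimension one. Hence $\dim H^1(Y;\C_\chi)\leq1$. For the trivial character, $H^1(Y;\C)=0$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{$SU(2)$-abelian Dehn surgeries}\label{sec:surgery}

We now prove Theorem~\ref{thm:surgery}. For certain orders $d$, a degeneracy at a primitive $d$th root of unity produces a non-abelian representation with finite image. The first case is a small variation on \cite[Lemma~9.5]{bs}, and like that lemma it rests on work of Klassen.

\begin{lemma}\label{lem:dihedral}
Let $\ell$ be an odd prime and $k\geq1$. Suppose that $\Delta_K$ vanishes at a root of unity of order $2\ell^k$. If $4$ divides $m$, then $S^3_{m/n}(K)$ is not $SU(2)$-abelian.
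\end{lemma}

\begin{proof}
The cyclotomic polynomial of order $2\ell^k$ divides $\Delta_K$, and its value at $-1$ is $\ell$. So $\det(K)>1$. By \cite[Theorem~10]{klassen}, the knot group has a non-abelian binary dihedral representation $\rho$. The meridian normally generates the knot group, so it maps outside the circle subgroup, and thus $\rho(\mu)^4=1$. The commutator subgroup maps into the circle subgroup, so $\rho(\lambda)=\prod_i[\rho(a_i),\rho(b_i)]=1$. Hence $\rho(\mu^m\lambda^n)=1$.
\end{proof}

\begin{lemma}\label{lem:tetrahedral}
Suppose that $\eta_K(\omega)\geq2$ for a root of unity $\omega$ of order $3\cdot2^k$. If $6$ divides $m$, then $S^3_{m/n}(K)$ is not $SU(2)$-abelian.
\end{lemma}

\begin{proof}
All minors of $\omega V-V^T$ of size $2g-1$ vanish in $\Z[\omega]$. Reduce modulo a prime over $2$. The residue field is $\F_4$, and $\omega$ becomes a primitive cube root of unity $\omega_0$. By \eqref{eq:nullity}, the space
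\[ W=H^1(M_K;(\F_4)_{\omega_0}) \]
has dimension at least two over $\F_4$.

A cocycle $z$ representing a nonzero class in $W$ defines a surjection
\[ \pi_1(M_K)\to\F_4\rtimes\F_4^*\cong A_4\subset SO(3). \]
Since $H^2(M_K;\Z/2\Z)=0$, this lifts to a non-abelian representation $\rho_z$ into the binary tetrahedral group. The meridian has order three in $A_4$, so $\rho_z(\mu)^6=1$.

The elements $a_i$ and $b_i$ map into the quaternion group of order eight. The commutator pairing of that group is the symplectic form $\langle\cdot,\cdot\rangle$ on its quotient $\F_4\cong\F_2^2$. Therefore
\[ \rho_z(\lambda)=(-1)^{q(z)},\qquad q(z)=\sum_i\langle z(a_i),z(b_i)\rangle. \]
Coboundaries vanish on the commutator subgroup, so $q$ is a quadratic form on the $\F_2$-vector space $W$. This space has dimension at least four. By the Chevalley--Warning theorem, $q(z)=0$ for some nonzero class. For this class, $\rho_z(\mu^m\lambda^n)=1$.
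\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
Suppose that $Y=S^3_{m/n}(K)$ is $SU(2)$-abelian and that (2) fails. We check the hypothesis of Theorem~\ref{thm:main}.

Let $\psi$ be a character of $H_1(Y;\Z)\cong\Z/m\Z$, and put $\omega=\psi(\mu)^2$. The order $d$ of $\omega$ divides $m/\gcd(2,m)$, and we may assume that $d>1$. The surjection $\pi_1(M_K)\to\pi_1(Y)$ induces an injection on twisted first cohomology. So \eqref{eq:nullity} gives
\[ \dim H^1(Y;\C_{\psi^2})\leq\eta_K(\omega). \]
By Galois conjugation, $\eta_K(\omega)=\eta_K(e^{2\pi i/d})$. There are four cases.
\begin{itemize}
\item If $d=\ell^k$, then $\eta_K(\omega)=0$. Indeed, the cyclotomic polynomial of order $d$ takes the value $\ell$ at $1$, whereas $\Delta_K(1)=1$.
\item If $d=2\ell^k$ with $\ell$ odd and $k\geq1$, then $4$ divides $m$. So $\eta_K(\omega)=0$ by Lemma~\ref{lem:dihedral}.
\item If $d=3\cdot2^k$ with $k\geq1$, then $6$ divides $m$. So $\eta_K(\omega)\leq1$ by Lemma~\ref{lem:tetrahedral}.
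\item For any other $d$, we have $\eta_K(\omega)\leq1$ because (2) fails.
\end{itemize}
Thus $Y$ is an instanton L-space. By \cite[Theorem~1.15]{bs}, a nontrivial knot with an instanton L-space surgery of slope $r>0$ is fibered and strongly quasipositive, and $r\geq2g(K)-1$. This is (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unconditional}]
We show that alternative (2) of Theorem~\ref{thm:surgery} cannot occur.

If $K$ has tunnel number one, then its group has two generators. So $\eta_K(\omega)\leq1$, by \eqref{eq:nullity} and the proof of Corollary~\ref{cor:genus-two}. If $K$ has unknotting number one, then its Alexander module is cyclic \cite{nakanishi}, and again $\eta_K(\omega)\leq1$.

Finally, (2) implies that the square of the cyclotomic polynomial of order $d$ divides $\Delta_K$. Hence $\varphi(d)\leq g(K)$, where $\varphi$ is Euler's function. The integers $d$ with $\varphi(d)\leq7$ are $1,\dots,10,12,14$ and $18$. Each has one of the forms excluded in (2). So (2) forces $g(K)\geq8$.
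\end{proof}

\section{Limit slopes and the Milnor--Wood inequality}\label{sec:averse}

\subsection{Translation numbers}

The universal cover $\widetilde{SL}(2,\R)$ acts on the universal cover of $\R P^1$. We normalize the translation number
\[ \trans:\widetilde{SL}(2,\R)\to\R \]
so that a generator of the center has translation number one. This function is continuous, and it is additive on abelian subgroups. It takes integer values on non-elliptic elements. If $\gamma$ is elliptic, then $\tr\gamma=\pm2\cos(\pi\trans\gamma)$.

Since $H^2(M_K;\Z)=0$, every representation $\rho:\pi_1(M_K)\to SL(2,\R)$ lifts to $\widetilde{SL}(2,\R)$. The lift of $\rho(\lambda)$ is independent of the choice, as $\lambda$ is a product of commutators. We write $\trans\rho(\lambda)$ for its translation number.

\begin{lemma}\label{lem:mw}
Let $K$ be a fibered knot of genus $g\geq1$ which is not a torus knot. Then every representation $\rho:\pi_1(M_K)\to SL(2,\R)$ satisfies
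\[ |\trans\rho(\lambda)|<2g-1. \]
\end{lemma}

\begin{proof}
Let $F$ be the fiber. Up to sign, $\trans\rho(\lambda)$ is the relative Euler number of $\rho|_{\pi_1(F)}$. The Milnor--Wood inequality bounds its absolute value by $|\chi(F)|=2g-1$. If equality holds, then the induced map $\pi_1(F)\to PSL(2,\R)$ is faithful with discrete image $\Gamma$. For surfaces with boundary, this extension of Goldman's theorem is due to Burger, Iozzi and Wienhard \cite{biw}.

In that case $\Gamma$ is a finitely generated, non-elementary Fuchsian group, so it has finite index in its normalizer. The element $\rho(\mu)$ normalizes $\Gamma$ and acts on it by the monodromy. So some power of the monodromy is an inner automorphism of $\pi_1(F)$. Then $M_K$ is Seifert fibered, and $K$ is a torus knot.
\end{proof}

\subsection{The curve through a simple root}

For the rest of the paper, $K$ is a small $SU(2)$-averse knot of genus $g$ with limit slope $r$. After mirroring, we may assume that $r>0$. Then $K$ is fibered \cite[Theorem~1.10]{bs}. Since $K$ is small, $r$ is an integer \cite{sz}.

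Let $e^{2\pi ix_0}$ be a simple root of $\Delta_K$, with $0<x_0<\frac12$. Let $\chi_0$ be the character of the abelian representation sending $\mu$ to $\operatorname{diag}(e^{\pi ix_0},e^{-\pi ix_0})$. We use the following result of Heusener, Porti and Su\'arez \cite{hps}; see also \cite{cd}.

The character $\chi_0$ lies on a unique component $C$ of the $SL(2,\C)$ character variety that contains irreducible characters. This component is a curve, and it is smooth at $\chi_0$. Near $\chi_0$, the real points of $C$ form an arc. The points on one side of $\chi_0$ are characters of irreducible $SU(2)$ representations. Those on the other side are characters of irreducible $SL(2,\R)$ representations.

\begin{lemma}\label{lem:constant}
The function $\tr(\mu^r\lambda)$ is constant on $C$.
\end{lemma}

\begin{proof}
Take a compact arc of irreducible $SU(2)$ characters in $C$ near $\chi_0$. Along it, let $e^{i\alpha}$ and $e^{i\beta}$ be the eigenvalues of $\mu$ and $\lambda$ on a common eigenline, with $\alpha$ and $\beta$ continuous.

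Suppose that $r\alpha+\beta$ is not constant. Let $m_j/n_j$ be distinct $SU(2)$-abelian slopes converging to $r$, with $n_j>0$. Then $n_j\to\infty$. For large $j$, the function
\[ m_j\alpha+n_j\beta=n_j\big(\tfrac{m_j}{n_j}\alpha+\beta\big) \]
therefore varies by more than $2\pi$, and so it takes a value in $2\pi\Z$. The corresponding irreducible representation factors through $\pi_1(S^3_{m_j/n_j}(K))$, a contradiction.

Thus $\tr(\mu^r\lambda)$ is constant on infinitely many points of the irreducible curve $C$, and hence on all of $C$.
\end{proof}

\begin{proposition}\label{prop:parabolic}
There is a representation $\rho:\pi_1(M_K)\to SL(2,\R)$ such that $\trans\rho(\lambda)$ is an integer and is equal to either $rx_0$ or $r(x_0-1)$.
\end{proposition}

\begin{proof}
Let $\tilde C$ be the smooth projective model of $C$. Since $C$ is smooth at $\chi_0$, exactly one point $p_0\in\tilde C$ lies over $\chi_0$. The component of $\tilde C(\R)$ containing $p_0$ is a circle.

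Leave $p_0$ along this circle in the direction of the $SL(2,\R)$ characters. Let $p_1$ be the first point reached which is ideal, or reducible, or satisfies $\tr(\mu)=\pm2$. The points strictly between $p_0$ and $p_1$ are irreducible real characters. Such a character comes from either $SU(2)$ or $SL(2,\R)$, and its type is locally constant. So all of these points come from $SL(2,\R)$, and they send $\mu$ to elliptic elements.

\emph{The point $p_1$ is not ideal.} An element commuting with an elliptic element is elliptic or central. Hence the traces of all peripheral elements are bounded along the arc. An ideal point at which the peripheral traces are bounded yields a closed essential surface in $M_K$ \cite{cgls}. But $K$ is small.

We now lift the arc, including both endpoints, to a path of representations $\rho_t$ into $SL(2,\R)$, with $t\in[0,1]$; see \cite{cd}. At a reducible endpoint where $\mu$ is elliptic, the representation is abelian. Lift this path to $\widetilde{SL}(2,\R)$, and set
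\[ x(t)=\trans\rho_t(\mu),\qquad y(t)=\trans\rho_t(\lambda). \]
We can arrange that $x(0)=x_0$, by conjugating in $GL(2,\R)$ and changing the lift. We also have $y(0)=0$.

For $t<1$ we have $0<x(t)<1$. By Lemma~\ref{lem:constant}, the continuous function $rx+y=\trans\rho_t(\mu^r\lambda)$ takes values in a discrete set. Hence
\begin{equation}\label{eq:line}
rx(t)+y(t)=rx_0\qquad(0\leq t\leq1).
\end{equation}

\emph{The point $p_1$ is not reducible.} Suppose that it is. A reducible character on $C$ corresponds to a root of $\Delta_K$, and $\Delta_K(1)\neq0$. So $\rho_1(\mu)$ is elliptic, and $\rho_1$ is abelian. Then $y(1)=0$, and \eqref{eq:line} gives $x(1)=x_0$. Thus $p_1$ lies over $\chi_0$, and so $p_1=p_0$. Our arc has then gone all the way around the circle, and it returns to $p_0$ from the other side. That side consists of irreducible $SU(2)$ characters, which is a contradiction.

It follows that $\rho_1$ is irreducible and $\tr\rho_1(\mu)=\pm2$. The meridian normally generates the knot group, so $\rho_1(\mu)$ is not central. It is therefore parabolic, and $x(1)\in\{0,1\}$. The element $\rho_1(\lambda)$ commutes with it, so $y(1)$ is an integer. Equation \eqref{eq:line} now shows that $\rho=\rho_1$ has the required properties.
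\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:averse}]
Apply Proposition~\ref{prop:parabolic} with $x_0=x$. Since $r$ is an integer, so is $rx$ in both cases. By Lemma~\ref{lem:mw}, one of the integers $rx$ and $r(1-x)$ is at most $2g-2$. The first is the smaller of the two, because $x<\frac12$. This proves the inequality.

For the last claim, note that we have just shown the root to be a root of unity. Its order $N$ is neither $1$ nor a prime power, so $N\geq6$. Every primitive $N$th root of unity is then a simple root of $\Delta_K$. One of the numbers $\frac{N-1}2$, $\frac N2-1$ and $\frac N2-2$ is a positive integer coprime to $N$. So there is a simple root with
\[ x\geq\tfrac12-\tfrac2N\geq\tfrac16. \]
Hence $r\leq6(2g-2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
Suppose that $K$ has the Alexander polynomial of $T_{2,2g+1}$. Since $K$ is fibered, it has genus $g$. The roots of $\Delta_K$ are simple, and they include $e^{2\pi ix}$ for
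\[ x=\frac1{4g+2}\qquad\text{and}\qquad x=\frac{2g-1}{4g+2}. \]
If $K$ is not a torus knot, then Theorem~\ref{thm:averse} applies to both roots. The first shows that $4g+2$ divides $r$. The second then gives
\[ 2g-1\leq r\cdot\frac{2g-1}{4g+2}\leq2g-2, \]
which is absurd. So $K$ is a torus knot, and its Alexander polynomial identifies it up to mirroring.

Now suppose instead that $K$ has thin knot Floer homology. The knot $K$ has a positive instanton L-space surgery \cite{sz}. By work of Li and Ye \cite{ly}, every coefficient of $\Delta_K$ is therefore $0$ or $\pm1$. Moreover, $K$ is strongly quasipositive \cite[Theorem~1.10]{bs}, so $\tau(K)=g$ \cite{hedden}.

The knot Floer complex of a thin knot with $\tau=g$ contains the complex of $T_{2,2g+1}$ as a summand \cite{petkova}. So its homology is nonzero in each Alexander grading between $-g$ and $g$. For a thin knot, the rank in each grading is the absolute value of the corresponding coefficient of $\Delta_K$, and the signs of these coefficients alternate. It follows that $\Delta_K=\Delta_{T_{2,2g+1}}$, and the first part applies.
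\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:parabolic} does not determine whether $x(1)$ is $0$ or $1$. This is why Corollary~\ref{cor:thin} does not cover other torus knot polynomials. For $T_{p,q}$ with $p,q\geq3$ and $r=pq$, every root admits a choice of endpoint that is compatible with Lemma~\ref{lem:mw}.
\end{remark}

\end{document}
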